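\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Proof of spin-flop order and of separate transitions in ferromagnetic-antiferromagnetic bilayers with a random interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an easy-plane ferromagnetic film coupled to an easy-axis antiferromagnetic film of classical Heisenberg spins by random bonds of zero mean. For every thickness, we prove that weak interface exchange produces true ferromagnetic long-range order transverse to the N\'eel axis, although the free ferromagnetic film has no in-plane moment. When the antiferromagnet is sufficiently stiff, the two films order at different temperatures. Thick films have N\'eel order for any interface strength.
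\end{abstract}

\maketitle

\section{Introduction}

Ferromagnetic/antiferromagnetic (FM/AFM) bilayers are best known for exchange bias \cite{review}. Neutron experiments show that the films also affect each other's order, and that their moments can lie at right angles \cite{exp}. Zero-temperature energy arguments account for this spin-flop alignment \cite{flop}. Tsai, Landau and Schulthess (TLS) \cite{TLS} simulated a Heisenberg bilayer with a random compensated interface. They saw perpendicular alignment and signs of two thickness-dependent transitions, and they left the nature of the FM transition open. Later studies treated other interfaces by simulation or approximate theory \cite{later}.

Such data do not settle whether the FM film is magnetized. A free easy-plane film has no in-plane moment at $T>0$ \cite{MW}, though finite samples appear to have one. Moreover, each film exerts a random field on the other, and in two dimensions random fields can destroy order \cite{IM}. The closest rigorous result is that of Crawford and Ruszel \cite{CR}, who proved transverse order for the planar XY model in a weak, frozen, uniaxial random field. Yuan and Crawford \cite{YC} treated two identical XY systems with strong random coupling. In the FM/AFM bilayer the source of the field fluctuates, the films are inequivalent, and all three spin components are frustrated. We know of no earlier proof of order in this model.

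Here we prove, for the TLS Hamiltonian in the parameter ranges stated below, that both films order in the thermodynamic limit, that the FM moment is transverse, and that the transitions are distinct.

\section{Model and Methods}

Two films of unit spins, each with $L\ge2$ atomic layers, meet on a (001) plane of a bcc lattice. The layers are $N\times N$ and periodic, and the outer surfaces are free. We set $k_B=1$ and $J_A=-1$, and write $J=J_F$, $K=K_A$, $D=-K_F$.

Reversing every second AFM layer makes the exchange in that film ferromagnetic. Both films are then copies of one graph $G$ with sites $i=({\bf r},\ell)$, where ${\bf r}\in\mathbb Z_N^2$ and $\ell=0,\dots,L-1$ is counted from the interface. The bonds of $G$ join $({\bf r},\ell)$, $\ell$ even, to $({\bf r}+{\bf e},\ell\pm1)$, ${\bf e}\in\{0,1\}^2$. An interface bond $b=(i,j)$ joins the FM site $i=({\bf r}+{\bf e},0)$ to the AFM site $j=({\bf r},0)$. As sites of $G$, these have a common neighbor in layer 1. Distances are measured in the maximum norm of $({\bf r},\ell)$.

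Let $S_i=(x_i,y_i,z_i)$ be the FM spins, $\sigma_i=(x_i',y_i',z_i')$ the AFM spins, and $\nabla$ the difference across a bond of $G$. Up to a constant,
\begin{gather}
\cH=E_F+E_A-\sum_{b=(i,j)}J_b\,S_i\cdot\sigma_j,\\
E_F=\frac J2\sum|\nabla S|^2+D\sum z_i^2,\qquad
E_A=\frac12\sum|\nabla\sigma|^2+K\sum(1-y_i'^2).\nonumber
\end{gather}
The $J_b$ are quenched, independent and uniform on $[-\epsilon,\epsilon]$. TLS used $J=K=\epsilon=1$ and $D=1/2$. For every realization, $\cH$ is invariant under the rotation $g$ of all spins by $\pi$ about $z$, and under the reversal $f$ of all $x$ components.

The order parameters are $m=\sum S_i/LN^2$ and $n=\sum\sigma_i/LN^2$. Thermal and disorder averages are written $\langle\cdot\rangle$ and $\E$. We define $T_F$ as the supremum of the temperatures with $\limsup_N\E\langle|m|^2\rangle>0$, and $T_N$ likewise with $n$.

Fix $K>0$ and $M\ge1$, and let $0<J,D,\epsilon\le M$. Unless stated otherwise, the positive constants $c,C$ depend only on $K$ and $M$.

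Our tool is a Peierls argument that requires only energy comparisons. Divide $G$ into boxes, called blocks, of at most $v$ sites, forming an array $\mathbb Z_k^2\times\{1,\dots,h\}$. Blocks that touch, even at a corner, are adjacent. Suppose that in each configuration $\omega$ every block is either bad, or good with a label in $\{1,g,f,gf\}$, and that adjacent good blocks have equal labels. A set $\Gamma$ of bad blocks is a \emph{contour} if the other blocks adjacent to it are good, and their labels extend to a function $\gamma$ on the complement of $\Gamma$ that agrees on adjacent blocks. Suppose also that the disorder makes each block \emph{clean}, independently, with probability at least $1-q^2$. Let $n_\Gamma$ count the clean blocks of $\Gamma$.

\medskip\noindent{\bf Lemma 1.} {\it Let $\tau>0$. Assume that for each $\omega$ and each contour $\Gamma$ there is a configuration $\omega^*$, equal to $\gamma\omega$ on all blocks neither in nor adjacent to $\Gamma$, with
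\begin{equation}\label{peierls}
\cH(\omega^*)\le\cH(\omega)-\tau n_\Gamma .
\end{equation}
Then, below a temperature depending only on $\tau,q,v,K,M$, any two blocks are good with equal labels, except with averaged probability at most $C_0q+o(1)$ as $k\to\infty$. Here $C_0$ is absolute. If all blocks are always clean, this holds for any $q>0$ and every realization.}

\medskip\noindent{\it Proof.} Fix $\Gamma$, $\gamma$ and the spins $\xi$ outside $\Gamma$ and its adjacent blocks. By (\ref{peierls}), the configurations with this contour have total weight at most $\exp[-(\cH_{\min}(\gamma\xi)+\tau n_\Gamma)/T]$, the minimum being over the remaining spins. Restricting those spins to within distance $T\le1$ of a minimizer shows that the partition function with exterior $\gamma\xi$ is at least $(cT)^{Cv|\Gamma|}\exp[-\cH_{\min}(\gamma\xi)/T]$.

The map $\xi\mapsto\gamma\xi$ preserves measure, and there are at most $4^{26|\Gamma|}$ choices of $\gamma$. So $\Gamma$ is a contour with probability at most $(C/T)^{Cv|\Gamma|}e^{-\tau n_\Gamma/T}$. For small $T$ this is below $q^{|\Gamma|}$ when $n_\Gamma\ge|\Gamma|/2$. The opposite case has disorder probability at most $(2q)^{|\Gamma|}$. The averaged probability is thus at most $(3q)^{|\Gamma|}$.

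Call a connected component of bad blocks small if its horizontal diameter is below $k/4$, and large otherwise. A small component lifts to $\mathbb Z^2\times\{1,\dots,h\}$, whose cycles are generated by triangles. Hence, in each component of its complement, the blocks adjacent to it are connected \cite{Timar} and share a label. Every small component is therefore a contour.

Fill the holes of the small components, and give each maximal filled set the label that surrounds it. This extension shows that the union of all large components is a contour. It also shows that, if this union is empty, all blocks outside the filled sets share one label.

We may assume $q$ small. A given block lies in a filled set with probability at most $\sum_{s\ge1}s(Cq)^s$. A large component exists with probability at most $\exp[k^2h\sum_{s\ge k/4}(Cq)^s]-1=o(1)$. In these two sums $C$ is absolute. $\Box$

\section{Results}

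There is a constant $c_0=c_0(K,M)>0$, independent of the thickness, for which the following statements hold.

\medskip\noindent{\bf Theorem 1 (N\'eel order).} {\it For every realization of the disorder, $\liminf_N\langle(n^y)^2\rangle\ge1/2$ in each of two cases:

(a) $L\ge2$, $\epsilon\le c_0$ and $T\le c_0$;

(b) $L\ge L_0(K,M)$, $\epsilon\le M$ and $T$ is small enough, depending on $L$.}

\medskip\noindent{\bf Theorem 2 (spin-flop order).} {\it Let $L\ge2$ and $0<\epsilon\le\min(KJ/4,\,c_0\sqrt J)$. Then $\liminf_N\E\langle(m^x)^2\rangle>0$ at all sufficiently small $T>0$. Moreover,
\begin{equation}\label{limit}
\lim_{\epsilon\to0}\ \liminf_{T\to0}\ \liminf_{N\to\infty}\ \E\langle(m^x)^2+(n^y)^2\rangle=2 .
\end{equation}}

\noindent{\bf Theorem 3 (no induced order).} {\it If $T\ge32J+4D+36\epsilon$, then $\E\langle|m|^2\rangle\le12/LN^2$, whether or not the AFM film is ordered. The same bound holds for $n$ if $T\ge32+4K+36\epsilon$.}

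\medskip
In particular, take $D=J/2$, $0<\epsilon\le\min(1,K/4)J$ and $J$ small. Then for every $L\ge2$,
\begin{equation}\label{sep}
0<T_F\le70J<c_0\le T_N<\infty .
\end{equation}
For $K\ge4$ this includes the full interface strength $\epsilon=J_F$ used by TLS.

\subsection{Order in the AFM film}

Fix $\alpha\in(0,\pi/16]$ with $8(1-\cos\alpha)\le K/8$, and let $\cC$ be the cap $y'\ge\cos\alpha$. Let $a_i$ be the angle from $\sigma_i$ to the nearer of $\pm e_y$. A \emph{wall} is an AFM bond with $y'<0$ at exactly one end. A \emph{defect} is a site with $a_i>\alpha$, or an end of a wall. A unit coordinate step is a path of at most two bonds, so a step across which $y'$ changes sign has a defect at one end.

We use the following fact twice. Suppose that $\sigma_i$ is on the rim of $\cC$ and its AFM neighbors are in $\cC$. Turning $\sigma_i$ toward $e_y$ raises each $\sigma_i\cdot\sigma_j$ at a rate of at least $\sin(\alpha-a_j)\ge0$. Hence
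\begin{equation}\label{rim}
\partial E_A/\partial a_i\ge K\sin2\alpha .
\end{equation}

\noindent{\bf Lemma 2.} {\it There is an integer $\rho=\rho(K,M)\ge2$ such that the following holds for small $\epsilon$. Let $\cD$ be a set of defects containing every defect that neighbors it. Let $\chi:G\to\{0,1\}$ change only across bonds within $\cD$, and equal the indicator of $y'<0$ on $\cD$ and its neighbors. Then some $\omega_1$ satisfies $\cH(\omega_1)\le\cH(\omega)-c|\cD|$. Its AFM spins lie in $\cC$ on $\cD$ and equal $g^{\chi_i}\sigma_i$ elsewhere. Its FM spins equal $g^{\chi_i}S_i$ farther than $\rho$ from $\cD$.}

\medskip\noindent{\it Proof.} Define a map $\Phi$ of the sphere into $\cC$: apply $g$ if $y'<0$, then keep the azimuth about $e_y$ and replace $a$ by $\min(a,\alpha,\pi/2-a)$. The equator goes to the pole, so $\Phi$ is continuous. It stretches neither meridians nor parallels, so it decreases no scalar product. Apply $\Phi$ on $\cD$ and $g^\chi$ elsewhere. These rules agree on the neighbors of $\cD$ outside it, so no term of $E_A$ increases.

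A site with $a_i>2\alpha$ gains anisotropy energy at least $c$. A wall with $a\le2\alpha$ at both ends gains exchange energy at least 1. The sites with $\alpha<a_i\le2\alpha$ are now on the rim. At least half of them have the same layer parity, and so do not interact. By (\ref{rim}), turning these inward by a fixed small angle gains $c$ each. The total gain is at least $c|\cD|$.

For the FM film, extend $\chi$ by reflection in $\ell$, and let $\tilde\chi$ be its average over cubes of radius $\rho$. Then $|\nabla\tilde\chi|\le C/\rho$ and $\sum|\nabla\tilde\chi|\le C\sum|\nabla\chi|$. Rotate $S_i$ about $z$ by $\pm\pi\tilde\chi_i$. Averaging over the common sign cancels the term odd in the rotation, as in Ref.~\cite{Pfister}. For one sign, therefore, $E_F$ increases by at most
\begin{equation}\label{twist}
\frac{\pi^2J}{2}\sum(\nabla\tilde\chi)^2\le\frac C\rho\sum|\nabla\chi|,
\end{equation}
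which is at most $C|\cD|/\rho$. The interface energy changes only near $\cD$, by at most $C\epsilon\rho^3|\cD|$. Choose $\rho$ large and then $\epsilon$ small. $\Box$

\medskip\noindent{\it Proof of Theorem 1(a).} Take single sites as blocks, all clean. A site is good if no defect lies within distance $\rho+1$, and its label is $1$ or $g$ according to the sign of $y'$. Given a contour, let $\cD$ be its set of defects, so that $|\cD|\ge|\Gamma|/(2\rho+3)^3$. Let $\chi$ indicate $y'<0$ inside $\Gamma$, and indicate that $\gamma$ reverses $y$ outside it. Lemma 2 gives (\ref{peierls}) with $\tau$ independent of $L$. Since $\cos^2\alpha>0.96$, Lemma 1 completes the proof. $\Box$

\medskip\noindent{\it Proof of Theorem 1(b).} Take blocks of full thickness with horizontal sides between $L$ and $2L$, all clean. Call a site deep if $\ell\ge L^{2/3}$. A block is heavy if it has at least $\kappa L^2$ deep defects, and bad if it is heavy or adjacent to a heavy block.

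In a three-dimensional box with comparable sides, a set occupying at most half the box and having $s$ boundary steps inside it has at most $Cs^{3/2}$ sites. In the $3\times3$ neighborhood of a good block, therefore, at most $C\kappa^{3/2}L^3$ deep sites have the minority sign of $y'$. For small $\kappa$, the majority sign defines consistent labels $1,g$.

Given $\Gamma$, let $\Omega$ consist of the columns within distance $s$ of it. By averaging, choose $1\le s\le L/2$ so that the lateral boundary of $\Omega$ has at most $C\kappa^{3/2}L^2|\Gamma|$ deep sites that are defective or of minority sign. Let $d(\ell)$ count the defects of $\Omega$ in layer $\ell$.

Suppose first that $\sum d(\ell)\ge C_1L^2|\Gamma|$. Set $S=e_x$ and $\sigma=e_y$ in $\Omega$, and apply $\gamma$ outside. This gains $(cC_1-C)L^2|\Gamma|$, which suffices for a large constant $C_1$.

Otherwise, some $\ell_0\in[L^{1/2},L^{2/3}-2]$ has $\ell_0d(\ell_0)\le CL^2|\Gamma|/\ln L$. Let $\chi({\bf r})$ indicate $y'_{({\bf r},\ell_0)}<0$ in $\Omega$, and $\gamma=g$ outside. It changes across at most $W=C(d(\ell_0)+L|\Gamma|)$ pairs of adjacent columns. Apply $\Phi$ to the AFM spins of $\Omega$ with $\ell\ge\ell_0$, and $g^\chi$ to the other AFM spins. Rotate the FM spins as in Lemma 2, now with radius $\lceil\sqrt L\rceil$.

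The deep defects of the heavy blocks gain $c\kappa L^2|\Gamma|$, as before. The AFM bonds near depths $\ell\le\ell_0$ cost $C\ell_0W$, and the lateral boundary costs $C(L^{5/3}+\kappa^{3/2}L^2)|\Gamma|$. The FM film costs $C\sqrt L\,W$ by (\ref{twist}). So does the interface, because $\sum_{\bf r}|\tilde\chi-\chi|\le C\sqrt L\,W$. The net gain is at least
\[
\left(c\kappa-C\kappa^{3/2}-C/\ln L\right)L^2|\Gamma| .
\]
For small $\kappa$ and large $L$ this is positive, and the average of $y'$ on a good block exceeds $0.9$ in magnitude. Lemma 1 applies. $\Box$

\subsection{Order in the FM film}

The $x$ components are frustrated by the interface. We show that, at an energy minimum, the frustration disappears in sums and differences of the two films. The ingredients have precedents: such variables occur in Refs.~\cite{Ginibre,YC}, enlarging the spin space is familiar from semidefinite programming \cite{BM}, and dominating wrong-sign matrix entries by two-step paths goes back to work on inverse positivity \cite{Lorenz}.

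Put
\[
\theta=\frac{8+K}{8+3K/2},\qquad t=\frac{1-\theta}4,\qquad \Lambda=2K+10 .
\]
To each site attach two \emph{nodes} $i\pm$, with values
\begin{equation}
p_{i\pm}=\frac1{\sqrt2}\left(\sqrt J\,x_i\pm x_i'/\sqrt\theta\right).
\end{equation}
Two nodes are neighbors, $u\sim v$, if their sites are. We take $c_0$ small enough that the hypothesis of Theorem 2 ensures Lemma 2, as well as
\begin{equation}\label{small}
4\epsilon<K\sin2\alpha,\qquad \frac{4\epsilon}{\cos\alpha}\le\frac{\min(K,1)}8,\qquad \frac\epsilon{\sqrt J}\le\frac{t^2}\Lambda .
\end{equation}
In Steps 1--5 below, constants may depend on all couplings and on $L$, but not on $N$, $T$ or the block size $R$.

\medskip\noindent{\it Step 1: blocks.} Take blocks of full thickness with horizontal sides between $R$ and $2R$, where $R\ge\rho+2$. Let $B^+$ be the set of sites within distance 1 of $B$. Call $B$ good if

(i) no defect lies within distance $\rho+1$ of $B$, and

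(ii) $p_up_v>\delta^2$ for all $u\sim v$ in $B^+$.

\noindent Its label is the symmetry that makes $y'$ and $p$ positive on $B^+$. The number $\delta>0$ and the clean blocks are specified in Step 4.

Given a contour, define $\cD$ and $\chi$ as in Theorem 1(a), and let $\omega_1$ be given by Lemma 2. At most $9|\cD|$ blocks of $\Gamma$ violate (i). Each of the others violates (ii), and still does so in $\omega_1$. For each clean one, choose a violating pair, and let $\cP$ be the set of chosen pairs. Then $n_\Gamma\le9|\cD|+9|\cP|$. For a small $\eta\in(0,t]$, independent of $R$, put
\[
\cH_\eta=\cH+\eta\sum_{\{u,v\}\in\cP}p_up_v .
\]

\noindent{\it Step 2: an enlarged minimization.} Let $V$ consist of the sites within distance 1 of $\Gamma$, together with their neighbors in layer 1. Outside $V$, $\omega_1$ equals $\gamma\omega$ on the set $U_+$ where $\gamma\in\{1,g\}$, and $f\gamma\omega$ on the remaining set $U_-$. No bond joins these sets. The node values $\bar p_v$ of $\gamma\omega$ are positive at all exterior sites that interact with $V$.

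Replace the $x$ components by vectors in $\mathbb R^d$, $d>2|V|+2$, and their products by scalar products. Give the nodes of $U_\pm$ the values $\bar p_v\nu_\pm$, where $\nu_\pm$ are unit vectors, omitting $\nu_\pm$ if $U_\pm$ is empty. Keep the exterior $y,z$ components of $\omega_1$. Minimize $\cH_\eta$ over $\nu_\pm$ and the unit spins in $V$, subject to $y'\ge\cos\alpha$. The configuration $\omega_1$ is a competitor, with $\nu_-=-\nu_+$. By (\ref{rim}) and (\ref{small}), for small $\eta$ no free AFM spin of the minimizer is on the rim.

Write the exchange terms as $-JS_i\cdot S_j$ and $-\sigma_i\cdot\sigma_j$. The Lagrange equations are $\partial\cH_\eta/\partial S_i=-\lambda_iS_i$ and $\partial\cH_\eta/\partial\sigma_i=-\lambda_i'\sigma_i$. Let $d_i\le8$ be the degree of $i$ in $G$. Multiplying the first equation by $S_i$, and taking the $y$ component of the second, gives
\[
\lambda_i\le Jd_i+4\epsilon+O(\eta),\qquad
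\lambda_i'=2K+\frac1{y_i'}\Big(\sum_{j\sim i}y_j'+\sum_{b=(j,i)}J_by_j\Big)\in\left[d_i+\tfrac74K,\ 2K+9\right].
\]
Since $4\epsilon\le KJ$ and $\theta(d_i+3K/2)\ge d_i+K$, for small $\eta$ we have
\begin{equation}\label{mult}
\lambda_i/J\le\theta\lambda_i' .
\end{equation}

Let $Q$ be the Hessian of $\cH_\eta$ in one scalar $x$ component, plus the diagonal matrix of multipliers. In node variables its entries are
\begin{align*}
Q_{is,is}&\le\tfrac12(\lambda_i/J+\theta\lambda_i')+\epsilon/\sqrt J\le\Lambda,\\
Q_{i+,i-}&=\tfrac12(\lambda_i/J-\theta\lambda_i')\le0,\\
Q_{is,js'}&\le-\tfrac12(1+ss'\theta)+\eta\le-t&&\text{for }i\sim j,\\
|Q_{is,js'}|&\le\epsilon/(2\sqrt J)\le t^2/(2\Lambda)&&\text{for an interface bond with }i\ne j .
\end{align*}
The second line uses (\ref{mult}) and the fact that $x_ix_i'$ is proportional to $p_{i+}^2-p_{i-}^2$. All other entries vanish.

Form $\tilde Q$ from the restriction of $Q$ to $V$ by adding indices $\pm$. Its new entries are $\tilde Q_{u\pm}=\sum_{v\in U_\pm}Q_{uv}\bar p_v$ and $\tilde Q_{+-}=0$, with the multipliers of $\nu_\pm$ on the diagonal. The Lagrange equations say that each of the $d$ coordinates of $(p,\nu_\pm)$ lies in the kernel of $\tilde Q$. Some direction in $\mathbb R^d$ is orthogonal to all these vectors. The second variation for tilting into that direction is $\tilde Q$, so $\tilde Q$ is positive semidefinite.

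\medskip\noindent{\it Step 3: positivity.} Take the Schur complement that eliminates the nodes $w=i+$ with $i\in V$ in layer 1. These nodes do not interact with each other, and all their off-diagonal entries are nonpositive. Also $0<Q_{ww}\le\Lambda$, by semidefiniteness. Elimination subtracts $\sum_wQ_{uw}Q_{wv}/Q_{ww}\ge0$ from $Q_{uv}$, including the terms with exterior $v$ in $\tilde Q_{u\pm}$.

A positive off-diagonal $Q_{uv}$ must come from an interface bond. Then $u$ and $v$ have a common eliminated neighbor, and the new entry is at most $t^2/(2\Lambda)-t^2/\Lambda<0$. The Schur complement is therefore semidefinite with nonpositive off-diagonal entries. It is irreducible because $G$ is connected.

By the Perron--Frobenius theorem, its kernel is trivial or is spanned by a positive vector. The eliminated values are positive combinations of the others. Thus all $p_u$ in $V$ and $\nu_\pm$ are nonnegative multiples of one unit vector, which we rotate onto the physical $x$ axis. The minimizer is then an ordinary configuration $\omega^*$, equal to $\gamma\omega$ outside $V$, with $p^*\ge0$ on $V$.

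The equation at an eliminated node gives $\Lambda p_w^*\ge t\sum_{v\sim w}p_v^*$. In the equation at any node $u$ of $V$, the positive off-diagonal entries therefore contribute at most $(t/2)\sum_{w\sim u}p_w^*$. This yields the Harnack inequality
\begin{equation}\label{harnack}
p_u^*\ge\frac t{2\Lambda}\,p_v^*\qquad(u\text{ in }V,\ v\sim u).
\end{equation}

\noindent{\it Step 4: a disorder pattern that forces a transverse moment.} Let $\epsilon_1=\min(\epsilon,J)$, and fix two sites $1,2$ of layer 0. In the \emph{pattern}, $S_1\cdot\sigma_1$ has coupling $\epsilon_1$, $S_2\cdot\sigma_2$ has coupling $-\epsilon_1$, and all other $J_b$ vanish. We claim that there are $R_1,\delta_1>0$ with the following property. If $\eta\le\delta_1$, and the $J_b$ are within $\delta_1$ of a translate of the pattern on a square of radius $R_1$ around it in $V$, then $p_u^*\ge\delta_1$ for some node over that square.

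If not, compactness gives a configuration of the infinite bilayer with the exact pattern and $x=x'=0$. It has $y'\ge\cos\alpha$, satisfies the Lagrange equations with $\eta=0$, and has $Q\ge0$ on finitely supported functions. We now use $Q$ in the original variables. The film is a recurrent graph, so there are finitely supported cutoffs $\zeta$, equal to 1 on growing balls, with $\sum(\nabla\zeta)^2\to0$.

The $z$ equations read $Q(z,z')=(-2Dz,0)$. Testing $Q$ on $(\zeta z,\zeta z')$ gives $2D\sum\zeta_i^2z_i^2\le C\sum(\nabla\zeta)^2$. So $z=0$ and $y_i=\pm1$. The same equations at sites $1,2$ give $z_1'=z_2'=0$, and hence $y_1'=y_2'=1$. The $y$ equations now determine $\lambda_i$, and $Q\ge0$ on the FM film becomes
\[
J\sum(\nabla\psi)^2-2J\sum_{\text{bonds: }y_i\ne y_j}(\psi_i^2+\psi_j^2)+\epsilon_1(y_1\psi_1^2-y_2\psi_2^2)\ge0 .
\]
Taking $\psi=\zeta$ shows that $y$ is constant, because $4J>2\epsilon_1$. Next add a number $s$ to $\zeta$ at site 1. In the limit, $4Js^2+\epsilon_1y_1(2s+s^2)\ge0$ for all $s$, which is false. The claim follows.

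Call a block clean if it contains such a square. Each interface bond is assigned to the block of its FM site, so these events are independent. A block holds $cR^2$ disjoint squares, so we may take $q=e^{-cR^2}$ for large $R$. By (\ref{harnack}), for every clean $B\in\Gamma$,
\[
p^*\ge2\delta\ \text{ on }B^+,\qquad\text{where }\ 2\delta=\delta_1(t/2\Lambda)^{L+10R}.
\]

\noindent{\it Step 5: long-range order.} For pairs in $\cP$, the product $p_up_v$ is at most $\delta^2$ in $\omega_1$ and at least $4\delta^2$ in $\omega^*$. Since $\cH_\eta(\omega^*)\le\cH_\eta(\omega_1)$,
\[
\cH(\omega^*)\le\cH(\omega)-c|\cD|-3\eta\delta^2|\cP| ,
\]
which is (\ref{peierls}). On a good block $|x_i|\ge c\delta^2$, with the sign fixed by the label. At low temperature Lemma 1 gives, uniformly in $i,j$,
\[
\E\langle x_ix_j\rangle\ge c\delta^4-Ce^{-cR^2}-o(1).
\]
As $\delta\ge e^{-CR}$, this is positive for large $R$. This proves the first assertion of Theorem 2. Letting $R$ grow shows further that $x_ix_j>0$ and $y_i'y_j'>0$ with probability tending to one, as $N\to\infty$ and then $T\to0$.

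\subsection{Direction and size of the moments}

We now prove (\ref{limit}). By the last remark, it suffices to show that the averages of $y^2$, $z^2$ and $1-y'^2$ tend to zero. The energy comparison is of the kind used in Ref.~\cite{CR}. Write $[X]=\limsup_{T\to0}\limsup_NN^{-2}\E\langle X\rangle$. Constants now depend on $J,K,D,L$ only.

Let $h_i=\sum_{b=(i,j)}J_b$, let $\Delta\ge0$ be the graph Laplacian of $G$, and fix a large $A$. Define $\varphi$ by
\[
J(\Delta+A\epsilon^2)\varphi=h,\qquad\text{and put}\qquad e_0=\tfrac J2\Big[\sum(\nabla\varphi)^2\Big].
\]
On the infinite film $e^{-s\Delta}(i,i)\le C/s$, so $\E\varphi_i^2\le C/A$ for large $N$. For any function $u$ with $|u|\le1$, we may therefore replace $\sum h_iu_i$ by $J\sum\nabla\varphi\nabla u$, with mean error $O_A(\epsilon^2)N^2$. Since $J\sum(\nabla\varphi)^2\le\sum h_i\varphi_i$, we have $e_0\le C\epsilon$.

On the other hand, $e_0/\epsilon^2$ is a constant times $\int\lambda(\lambda+A\epsilon^2)^{-2}d\mu(\lambda)$, where $\mu$ is the spectral measure of $\Delta$ at an interface site. Recurrence gives $\int\lambda^{-1}d\mu=\infty$, so $e_0/\epsilon^2\to\infty$ as $\epsilon\to0$.

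For an upper bound, take $\sigma=e_y$ and $S=(\cos\varphi,\sin\varphi,0)$. On each bond, $\nabla\varphi\,\nabla\sin\varphi\ge(\nabla\varphi)^2(1-\varphi_i^2-\varphi_j^2)$. Linear forms $X$ in the $J_b$ satisfy $\E X^4\le3(\E X^2)^2$. Also $\langle\cH\rangle-\min\cH\le CN^2T\ln(1/T)$ for small $T$, by the partition function bound in Lemma 1. Hence
\begin{equation}\label{upper}
[\cH]\le-e_0(1-C/A)+O_A(\epsilon^2).
\end{equation}

For a lower bound, replace every $\sigma_j$ in the interface term by $\pm e_y$, using the majority sign. Minority sites contribute nothing to $[\,\cdot\,]$. The remaining error is at most $4\epsilon\sum_{\ell=0}\sqrt{2(1-y_j'^2)}\le E_A/2+C\epsilon^2N^2$.

Let $\bar y$ be the mean of $y$ over the ends of a bond. Since $S_i-S_j$ is orthogonal to $S_i+S_j$, we have $|\nabla y|\le|\nabla S|\sqrt{1-\bar y^2}$. Up to errors contributing $O_A(\epsilon^2)$ to $[\,\cdot\,]$,
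\[
\cH\ge E_F+\tfrac12E_A-J\sum|\nabla\varphi||\nabla S|\sqrt{1-\bar y^2}.
\]
Complete the square, first with half of the FM exchange and then with all of it. Comparison with (\ref{upper}) gives
\begin{equation}\label{two}
[E_F+E_A]\le Ce_0+O_A(\epsilon^2),\qquad
\Big[\sum(\nabla\varphi)^2\bar y^2\Big]\le e_0\,(C/A+o(1)).
\end{equation}

The first bound makes $z$, $\nabla y$ and $1-y'^2$ vanish on average as $\epsilon\to0$. Some translation class of bonds has $\E(\nabla\varphi)^2\ge ce_0$. On it, $\nabla\varphi$ has a log-concave density, which is therefore bounded by $C/\sqrt{e_0}$. So $(\nabla\varphi)^2<\kappa e_0$ with probability at most $C\sqrt\kappa$. By (\ref{two}), the average of $\bar y^2$ on this class is at most $C\sqrt\kappa+(C/A+o(1))/\kappa$. Because $\nabla y$ vanishes on average, the same holds for $y^2$ over the film. Let $\epsilon\to0$, then $A\to\infty$, then $\kappa\to0$. This completes the proof of Theorem 2. $\Box$

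\subsection{Separation of the transitions}

A high-temperature estimate for the FM film alone does not give $m=0$, because the AFM spins are correlated with the $J_b$. We use instead the log-concavity of the law of the couplings given the spins. This observation has been used for Gaussian spin glasses; see, e.g., Ref.~\cite{BoM}.

\medskip\noindent{\it Proof of Theorem 3.} Put $\beta=1/T$ and ${\bf J}=(J_b)$, and let $Z({\bf J})$ be the partition function. Condition the joint law of disorder and spins on $\sigma$. The density of $({\bf J},S)$ is proportional to
\[
\exp\Big(-\beta E_F(S)+\beta\sum_bJ_bS_i\cdot\sigma_j-\ln Z({\bf J})\Big),\qquad|J_b|\le\epsilon .
\]
Since $Z(-{\bf J})=Z({\bf J})$, it is invariant under $({\bf J},S)\to(-{\bf J},-S)$. So $m$ has conditional mean zero. We bound its variance with two inequalities, where $\|F\|$ denotes the supremum of the gradient norm.

Given ${\bf J}$, the Hessian of $\beta\cH$ on the product of spheres is at least $-\beta(16J+2D+4\epsilon)\ge-1/2$, and the Ricci curvature is 1. The Bakry--\'Emery criterion \cite{BE} gives
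\begin{equation}\label{v1}
{\rm Var}(F\,|\,{\bf J})\le2\|F\|^2 .
\end{equation}

Given $S$, the density is $e^{-\Psi}$ on a cube of side $2\epsilon$, with $\Psi$ convex and $\partial^2\Psi/\partial J_b^2\le\beta^2$. For such a measure, Klartag's theorem \cite{Klartag} states that the $s$-neighborhood of any set of measure at least $1/2$ has measure at least $1-e^{-s^2/a^2}$, with $a=6\epsilon\,e^{\beta^2\epsilon^2/2}$. Integrating both tails gives
\begin{equation}\label{v2}
{\rm Var}(F\,|\,S)\le2a^2\|F\|^2\le80\epsilon^2\|F\|^2 .
\end{equation}

Let $v_*<\infty$ be the supremum of ${\rm Var}\,F(S)$ over smooth $F$ with $\|F\|\le1$. For such an $F$, let $F_1({\bf J})$ be its conditional mean given ${\bf J}$, and let $F_2(S)$ be the conditional mean of $F_1$ given $S$. A unit directional derivative of either conditional mean is $\beta$ times a covariance with a linear function. That function has gradient norm at most 2, because each spin has at most four interface bonds. By (\ref{v1}), (\ref{v2}) and the Cauchy--Schwarz inequality,
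\[
\|F_1\|\le4\beta,\qquad\|F_2\|\le640\beta^2\epsilon^2\le\tfrac12 .
\]
Decomposing the variance twice gives
\[
{\rm Var}\,F\le2+1280\beta^2\epsilon^2+v_*/4\le3+v_*/4,
\]
so $v_*\le4$. Each component of $m$ has squared gradient norm at most $1/LN^2$, which proves the bound. Exchanging the roles of the films, with $(J,D)$ replaced by $(1,K)$ in the Hessian estimate, proves it for $n$. $\Box$

\section{Conclusions}

For weak random interface exchange and any thickness, the low-temperature phase of the bilayer has N\'eel order and a true transverse FM moment. The interface creates this moment, since it vanishes at $\epsilon=0$ for every $T>0$. In the limit (\ref{limit}) the two moments are saturated and perpendicular. In the range (\ref{sep}), a phase with N\'eel order and exactly zero magnetization separates this state from the paramagnet. The two-transition picture suggested by the simulations is thus proved in that range.

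Our constants do not reach every feature of the simulated point. At the TLS couplings we obtain N\'eel order for sufficiently thick films. With their bulk couplings we obtain spin-flop order at all thicknesses, but only for a weaker interface. The inequality $T_F<T_N$ requires a small ratio $J_F/|J_A|$. We have not addressed the universality classes or the monotonicity of the transition temperatures in the thickness.

\begin{thebibliography}{99}
\bibitem{review} J. Nogu\'es and I. K. Schuller, J. Magn. Magn. Mater. {\bf 192}, 203 (1999).
\bibitem{exp} Y. Ijiri {\it et al.}, Phys. Rev. Lett. {\bf 80}, 608 (1998); P. J. van der Zaag {\it et al.}, {\it ibid.} {\bf 84}, 6102 (2000).
\bibitem{flop} J. C. Slonczewski, Phys. Rev. Lett. {\bf 67}, 3172 (1991); N. C. Koon, {\it ibid.} {\bf 78}, 4865 (1997); T. C. Schulthess and W. H. Butler, {\it ibid.} {\bf 81}, 4516 (1998).
\bibitem{TLS} S.-H. Tsai, D. P. Landau, and T. C. Schulthess, J. Appl. Phys. {\bf 91}, 6884 (2002), arXiv:cond-mat/0301528.
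\bibitem{later} S.-H. Tsai, D. P. Landau, and T. C. Schulthess, arXiv:cond-mat/0301529; see also arXiv:cond-mat/0401014 and arXiv:cond-mat/0507408.
\bibitem{MW} N. D. Mermin and H. Wagner, Phys. Rev. Lett. {\bf 17}, 1133 (1966).
\bibitem{IM} Y. Imry and S.-k. Ma, Phys. Rev. Lett. {\bf 35}, 1399 (1975); M. Aizenman and J. Wehr, Commun. Math. Phys. {\bf 130}, 489 (1990).
\bibitem{CR} N. Crawford and W. M. Ruszel, arXiv:2111.00241; for three dimensions, N. Crawford, arXiv:1208.3149.
\bibitem{YC} A. C. Yuan and N. Crawford, arXiv:2412.17905 and arXiv:2504.11532.
\bibitem{Timar} \'A. Tim\'ar, Proc. Amer. Math. Soc. {\bf 141}, 475 (2013).
\bibitem{Pfister} C.-E. Pfister, Commun. Math. Phys. {\bf 79}, 181 (1981).
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. {\bf 16}, 310 (1970).
\bibitem{BM} S. Burer and R. D. C. Monteiro, Math. Program. {\bf 95}, 329 (2003).
\bibitem{Lorenz} J. Lorenz, Numer. Math. {\bf 27}, 227 (1977).
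\bibitem{BoM} J. Boursier and J.-C. Mourrat, arXiv:2610.18350.
\bibitem{BE} D. Bakry and M. \'Emery, Lecture Notes in Math. {\bf 1123}, 177 (1985).
\bibitem{Klartag} B. Klartag, arXiv:1208.1125, Theorem 1.1.
\end{thebibliography}

\end{document}
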